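\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cinf}{\mathrm{C}^\infty}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Spectral truncations of tori by convolution]{Convergence of spectral truncations for tori by convolution of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Leimbach and van Suijlekom that the state spaces of the spectral truncations of a torus converge, in the Gromov--Hausdorff sense, to its space of probability measures. Each truncated state space is an ideal in the convolution semigroup of probability measures, and convolution with one of its elements is a contraction from the Monge--Kantorovich distance to the Connes distance. The theorem follows by using this inequality three times. As a by-product we obtain an explicit rate of convergence.
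\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A spectral triple $(A,\cH,D)$ determines a distance between the states of $A$ through Connes' formula \cite{Con89}
\begin{equation}\label{eq:Connes}
(\varphi,\psi)\longmapsto\sup\{|\varphi(a)-\psi(a)| \,:\, a\in A,\ \|[D,a]\|\le 1\}.
\end{equation}
To describe a geometry observed at finite resolution, Connes and van Suijlekom \cite{CvS21} compress both $A$ and $D$ by the spectral projection $P_\Lambda$ of $D$ for the interval $[-\Lambda,\Lambda]$. Formula \eqref{eq:Connes} still makes sense for the operator system $P_\Lambda AP_\Lambda$, and one asks whether the resulting metric spaces converge to the state space of $A$ as $\Lambda\to\infty$.

The answer is positive for the circle \cite{vS21}, and Leimbach and van Suijlekom extended this to all tori \cite[Theorem 3.10]{LvS24}. They apply a criterion from \cite{vS21}, which asks for a map from the truncation back to $A$ that inverts the compression approximately on both sides. The necessary estimates come from a transference theorem for Schur and Fourier multipliers, a count of lattice points and an analysis of the spectral Fej\'er kernel. Recently Bhatt, Guin and Sharma \cite{BGS26} found a proof that also covers noncommutative tori. It replaces transference by the torus action and Bochner integration, and retains the two maps, the lattice point count and the criterion. For compact metric groups, Gaudillot-Estrada and van Suijlekom \cite{GEvS23} verify the same criterion by averaging against any truncated state concentrated near the identity; see \cite{Lei24} for quantum groups. Their distance is defined by the group action and not by the truncated Dirac operator (\emph{cf.} \cite[Remark 10]{GEvS23}).

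In this note we prove the theorem for tori directly on the state spaces. The proof needs no convergence criterion, no multipliers, no complete positivity, no operator-valued integrals and no particular kernel. We first fix the setting and outline the argument.

\bigskip

Let $d\ge1$ and let $\T^d=\R^d/2\pi\Z^d$ carry its flat metric and normalized Haar measure. We write $|x|$ for the distance from $x\in\T^d$ to $0$, and $e_n(x)=e^{in\cdot x}$ for $n\in\Z^d$. Let $\gamma^1,\dots,\gamma^d$ be self-adjoint matrices on $V=\C^{2^{\lfloor d/2\rfloor}}$ with $\gamma^j\gamma^k+\gamma^k\gamma^j=2\delta^{jk}$. The Dirac operator on $\cH=\mathrm{L}^2(\T^d)\otimes V$ is $D=-i\sum_j\partial_j\otimes\gamma^j$. Its square is the Laplacian, so that
\[
P_\Lambda\cH=\operatorname{span}\{e_n \,:\, \|n\|\le\Lambda\}\otimes V.
\]
Put $D_\Lambda=P_\Lambda DP_\Lambda$ and $T_f=P_\Lambda fP_\Lambda$. The two spaces to be compared are the following:
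\begin{itemize}
\item the state space $\cS_\Lambda$ of the operator system $\{T_f : f\in\Cinf(\T^d)\}$ on $P_\Lambda\cH$, with the distance $d_\Lambda$ that \eqref{eq:Connes} associates to $D_\Lambda$;
\item the space $\cM$ of Borel probability measures on $\T^d$, which are the states of $\Cinf(\T^d)$, with the distance $W$ that \eqref{eq:Connes} associates to $D$. This is the Monge--Kantorovich distance.
\end{itemize}

We view $\cS_\Lambda$ as a subset of $\cM$, on which $W\le d_\Lambda$. The main point (Lemma \ref{lem:convolution}) is that $\cS_\Lambda*\cM\subseteq\cS_\Lambda$ and
\[
d_\Lambda(\varphi*\mu,\varphi*\nu)\le W(\mu,\nu)\qquad(\varphi\in\cS_\Lambda,\ \mu,\nu\in\cM).
\]
For large $\Lambda$, some $\kappa\in\cS_\Lambda$ lies within $\varepsilon$ of the point mass $\delta_0$. Because convolution is commutative, the inequality applies to each of the three steps
\[
\varphi\ \longrightarrow\ \varphi*\kappa=\kappa*\varphi\ \longrightarrow\ \kappa*\psi=\psi*\kappa\ \longrightarrow\ \psi,
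\]
and gives $d_\Lambda(\varphi,\psi)\le\varepsilon+W(\varphi,\psi)+\varepsilon$. Moreover, every $\mu\in\cM$ lies within $\varepsilon$ of $\kappa*\mu\in\cS_\Lambda$. These two facts yield the convergence (Theorem \ref{thm:main}).

The ingredients have precedents. Averaging over a compact group action goes back to Rieffel \cite{Rie98,Rie04}. The use of an arbitrary truncated state with small first moment is taken from \cite{GEvS23}, and Lemma \ref{lem:convolution} is a counterpart, for states and for the Dirac seminorm, of the estimates in \cite[Proposition 14]{GEvS23}. The action of the convolution semigroup on truncated states appears in \cite{Lei24}, and the inequality $W\le d_\Lambda$ in \cite{DLM14,CvS21}. Anticommutators with gamma matrices are used in \cite[Lemma 3.4]{LvS24}, and the first bound in Lemma \ref{lem:basic}(ii) is, for coordinate directions, \cite[Lemma 3.3]{BGS26}. Our contribution is the reduction of the theorem to the single inequality above.

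The proof occupies Sections \ref{sec:prelim} and \ref{sec:convergence}. Section \ref{sec:explicit} is a supplement, in which we derive a rate of convergence and recover the approximate order isomorphism of \cite{LvS24}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Translations and commutators}

For $x\in\T^d$ write $f_x=f(\,\cdot+x)$, and let $U_x$ be the unitary $\xi\mapsto\xi(\,\cdot+x)$ on $\cH$. For $v\in\R^d$ write $\partial_v=\sum_jv_j\partial_j$ and $\gamma(v)=\sum_jv_j\gamma^j$. The matrix $\gamma(v)$ is self-adjoint with square $\|v\|^2$, so its norm is $\|v\|$. The projection $P_\Lambda$ commutes with $D$, with every $U_x$ and with every $\gamma^j$.

\begin{lemma}\label{lem:basic}
Let $f\in\Cinf(\T^d)$, let $x\in\T^d$ and let $v\in\R^d$ be a unit vector. Then
\begin{enumerate}
\item[(i)] $T_{f_x}=U_xT_fU_x^*$;
\item[(ii)] $\|T_{\partial_vf}\|\le\|[D_\Lambda,T_f]\|\le\|[D,f]\|$.
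\end{enumerate}
\end{lemma}

\begin{proof}
Compressing the identity $f_x=U_xfU_x^*$ gives (i). The second inequality in (ii) follows from
\[
[D_\Lambda,T_f]=P_\Lambda[D,f]P_\Lambda=-i\sum_jT_{\partial_jf}\,\gamma^j.
\]
Since $\gamma(v)\gamma^j+\gamma^j\gamma(v)=2v_j$, this formula also gives
\[
\gamma(v)[D_\Lambda,T_f]+[D_\Lambda,T_f]\gamma(v)=-2i\,T_{\partial_vf},
\]
and the first inequality follows on taking norms.
\end{proof}

\subsection{States as measures}

We write $\mu(f)=\int f\dd\mu$. For $\varphi\in\cS_\Lambda$, the functional $f\mapsto\varphi(T_f)$ is positive and unital. It is therefore a probability measure, which determines $\varphi$ and which we again call $\varphi$. In this way
\begin{equation}\label{eq:states}
\cS_\Lambda=\{\mu\in\cM \,:\, \mu(f)\ge0\text{ whenever }T_f\ge0\}.
\end{equation}
Indeed, if $\mu$ belongs to the right-hand side and $T_f=0$, then $\mu(\pm f)\ge0$ and so $\mu(f)=0$. Hence $T_f\mapsto\mu(f)$ is well defined, and it is a state.

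Real functions suffice in \eqref{eq:Connes}, for $W$ as well as for $d_\Lambda$. To see this, multiply $f$ by a phase so that $\varphi(f)-\psi(f)$ is real, and pass to the real part of $f$. This does not increase the norm of the commutator, which is the same for $f$ and $\bar f$. For real $f$ the commutator $[D,f]=-i\gamma(\nabla f)$ has norm $\|\nabla f\|_\infty$. Thus, with $f$ ranging over $\Cinf(\T^d,\R)$,
\begin{align}
W(\mu,\nu)&=\sup\{|\mu(f)-\nu(f)| \,:\, \|\nabla f\|_\infty\le1\},\label{eq:W}\\
d_\Lambda(\varphi,\psi)&=\sup\{|\varphi(f)-\psi(f)| \,:\, \|[D_\Lambda,T_f]\|\le1\}.\label{eq:d}
\end{align}
By mollification, \eqref{eq:W} equals the supremum over all $1$-Lipschitz functions, which is the usual formula for the Monge--Kantorovich distance. For the moment we allow $d_\Lambda$ the value $+\infty$; the triangle inequality holds in any case.

\section{Convergence of the Truncated State Spaces}\label{sec:convergence}

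\subsection{A convolution inequality}

The convolution of $\mu,\nu\in\cM$ is defined by $(\mu*\nu)(f)=\iint f(x+y)\dd\mu(x)\dd\nu(y)$. It is commutative and has unit $\delta_0$.

\begin{lemma}\label{lem:convolution}
Let $\varphi\in\cS_\Lambda$ and $\mu,\nu\in\cM$. Then $\varphi*\mu$ and $\varphi*\nu$ belong to $\cS_\Lambda$, and
\[
d_\Lambda(\varphi*\mu,\varphi*\nu)\le W(\mu,\nu).
\]
\end{lemma}

\begin{proof}
Given $f\in\Cinf(\T^d)$, consider the smooth function $g(x)=\varphi(f_x)$. It satisfies $(\varphi*\mu)(f)=\mu(g)$ and $(\varphi*\nu)(f)=\nu(g)$.

If $T_f\ge0$, then every $T_{f_x}\ge0$ by Lemma \ref{lem:basic}(i), so $g\ge0$. In view of \eqref{eq:states}, this proves the first claim.

If $f$ is real and $\|[D_\Lambda,T_f]\|\le1$, then $g$ is real. As $\varphi$ is a state, Lemma \ref{lem:basic} gives, for every unit vector $v$,
\[
|\partial_vg(x)|=|\varphi((\partial_vf)_x)|\le\|T_{(\partial_vf)_x}\|=\|T_{\partial_vf}\|\le1.
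\]
Hence $|\mu(g)-\nu(g)|\le W(\mu,\nu)$ by \eqref{eq:W}. In view of \eqref{eq:d}, this proves the second claim.
\end{proof}

\subsection{Comparison of the two distances}

The Gromov--Hausdorff distance $\dGH(X,Y)$ is the infimum of the Hausdorff distances between $X$ and $Y$, over all metrics on the disjoint union $X\sqcup Y$ that extend the given ones.

\begin{proposition}\label{prop:comparison}
Let $\varepsilon>0$, and suppose that some $\kappa\in\cS_\Lambda$ has $\int|y|\dd\kappa(y)\le\varepsilon$. Then
\begin{equation}\label{eq:comparison}
W(\varphi,\psi)\le d_\Lambda(\varphi,\psi)\le W(\varphi,\psi)+2\varepsilon\qquad(\varphi,\psi\in\cS_\Lambda),
\end{equation}
and $\dGH\big((\cS_\Lambda,d_\Lambda),(\cM,W)\big)\le2\varepsilon$.
\end{proposition}

\begin{proof}
The functions in \eqref{eq:W} satisfy $|f(x+y)-f(x)|\le|y|$. Integrating, we get
\begin{equation}\label{eq:dense}
W(\kappa*\mu,\mu)\le\varepsilon\qquad(\mu\in\cM),
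\end{equation}
and in particular $W(\kappa,\delta_0)\le\varepsilon$. The lower bound in \eqref{eq:comparison} holds because $\|[D_\Lambda,T_f]\|\le\|[D,f]\|$. For the upper bound, we use commutativity and Lemma \ref{lem:convolution}:
\begin{align*}
d_\Lambda(\varphi,\psi)
&\le d_\Lambda(\varphi*\delta_0,\varphi*\kappa)+d_\Lambda(\kappa*\varphi,\kappa*\psi)+d_\Lambda(\psi*\kappa,\psi*\delta_0)\\
&\le\varepsilon+W(\varphi,\psi)+\varepsilon.
\end{align*}

Now extend $d_\Lambda$ and $W$ to $\cS_\Lambda\sqcup\cM$ by placing $\varphi\in\cS_\Lambda$ at distance $\varepsilon+W(\varphi,\mu)$ from $\mu\in\cM$. This is a metric: the triangle inequality follows from that of $W$, combined with \eqref{eq:comparison} for triangles with two vertices in $\cS_\Lambda$. Each $\varphi\in\cS_\Lambda$ is at distance $\varepsilon$ from its copy in $\cM$. By \eqref{eq:dense}, each $\mu\in\cM$ is at distance at most $2\varepsilon$ from $\kappa*\mu\in\cS_\Lambda$.
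\end{proof}

\begin{theorem}[{\cite[Theorem 3.10]{LvS24}}]\label{thm:main}
In every dimension $d\ge1$, the metric spaces $(\cS_\Lambda,d_\Lambda)$ converge to $(\cM,W)$ in Gromov--Hausdorff distance as $\Lambda\to\infty$.
\end{theorem}

\begin{proof}
Given $\varepsilon>0$, choose a unit vector $\xi\in\cH$ supported in $\{|y|\le\varepsilon/2\}$. Since $P_\Lambda\to1$ strongly, the unit vectors $\xi_\Lambda=P_\Lambda\xi/\|P_\Lambda\xi\|$ are defined for large $\Lambda$ and tend to $\xi$. Their vector states $\kappa_\Lambda\in\cS_\Lambda$ are the measures $\|\xi_\Lambda(y)\|^2\dd y$, so
\[
\int|y|\dd\kappa_\Lambda(y)\longrightarrow\int|y|\,\|\xi(y)\|^2\dd y\le\varepsilon/2.
\]
Hence Proposition \ref{prop:comparison} applies for all large $\Lambda$.
\end{proof}

\begin{remark}
It was not necessary to know beforehand that $d_\Lambda$ metrizes the weak$^*$ topology. This follows once $d_\Lambda$ is a finite metric, as it is by \eqref{eq:comparison}, since it then comes from a norm on the finite-dimensional span of $\cS_\Lambda-\cS_\Lambda$. The shape of the ball $\{\|n\|\le\Lambda\}$ played no role either. The proof applies to any finite frequency sets $F_\Lambda\subset\Z^d$ such that each $n\in\Z^d$ eventually lies in $F_\Lambda$, and in particular to the boxes of \cite[Remark 3.11]{LvS24}.
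\end{remark}

\section{Explicit Choices of the State $\kappa$}\label{sec:explicit}

This section is not needed for Theorem \ref{thm:main}. Let $u\in\operatorname{span}\{e_n:\|n\|\le\Lambda\}$ with $\|u\|_2=1$. The measure $\kappa=|u|^2\dd y$ is a vector state in $\cS_\Lambda$, and we put $\varepsilon(u)=\int|y|\dd\kappa(y)$. Since $|t|\le\frac\pi2|e^{it}-1|$ on $[-\pi,\pi]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:moment}
\varepsilon(u)^2\le\frac{\pi^2}{4}\sum_{j=1}^d\|(e^{iy_j}-1)u\|_2^2.
\end{equation}

\subsection{A rate of convergence}

We first take for $\kappa$ a product of classical Fej\'er--Korovkin kernels.

\begin{proposition}
For all $\Lambda>0$ we have $\dGH\big((\cS_\Lambda,d_\Lambda),(\cM,W)\big)\le\pi^2d/(2\Lambda)$.
\end{proposition}

\begin{proof}
Let $m=\lfloor\Lambda/\sqrt d\rfloor$, $\theta=\pi/(2m+2)$, $c_k=\cos k\theta$ and $q(t)=\sum_{|k|\le m}c_ke^{ikt}$. As $c_{\pm(m+1)}=0$ and $c_{k-1}+c_{k+1}=2c_k\cos\theta$, we have
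\[
\|(e^{it}-1)q\|_2^2=\sum_{|k|\le m}c_k(2c_k-c_{k-1}-c_{k+1})=(2-2\cos\theta)\|q\|_2^2\le\theta^2\|q\|_2^2.
\]
The frequencies of $u(y)=\prod_j\big(q(y_j)/\|q\|_2\big)$ have norm at most $\Lambda$, and \eqref{eq:moment} gives $\varepsilon(u)\le\frac\pi2\sqrt d\,\theta\le\pi^2d/(4\Lambda)$. Now apply Proposition \ref{prop:comparison}.
\end{proof}

\subsection{The approximate order isomorphism}

In \cite{LvS24} the theorem is deduced from a statement about the maps
\[
\rho(f)=T_f,\qquad\sigma(T)(x)=\kappa(U_xTU_x^*),
\]
where $u=N^{-1/2}\sum_{\|n\|\le\Lambda}e_n$ and $N$ is the number of terms in the sum. That statement also follows from Lemma \ref{lem:basic}.

\begin{proposition}\label{prop:order}
For any $u$, the maps $\rho$ and $\sigma$ are unital, positive, and contractive for the norms and for the commutator seminorms. They satisfy
\[
\|\sigma\rho(f)-f\|\le\varepsilon(u)\|[D,f]\|,\qquad\|\rho\sigma(T)-T\|\le\varepsilon(u)\|[D_\Lambda,T]\|.
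\]
For the choice of $u$ made in \cite{LvS24} we have $\varepsilon(u)=O(\Lambda^{-1/2})$. Thus, in the terminology used there, $(\rho,\sigma)$ is a $\mathrm{C}^1$-approximate order isomorphism.
\end{proposition}

\begin{proof}
Compressions and vector states are unital, positive and contractive. The seminorm bound for $\rho$ is in Lemma \ref{lem:basic}(ii). For $\sigma$, let $J:V\to P_\Lambda\cH$ be the isometry $s\mapsto u\otimes s$. The bound then follows from
\[
[D,\sigma(T_f)](x)=-i\sum_j\kappa((\partial_jf)_x)\,\gamma^j=J^*U_x[D_\Lambda,T_f]U_x^*J.
\]

Next, $\sigma\rho(f)=\int f_y\dd\kappa(y)$ and hence $\rho\sigma(T_f)=\int T_{f_y}\dd\kappa(y)$. Representing $y$ by $|y|v$ with $v$ a unit vector, we have $f_y-f=\int_0^{|y|}(\partial_vf)_{tv}\dd t$. So Lemma \ref{lem:basic} gives $\|T_{f_y}-T_f\|\le|y|\,\|[D_\Lambda,T_f]\|$. The same argument with the identity in place of $P_\Lambda$ gives $\|f_y-f\|\le|y|\,\|[D,f]\|$. Integration against $\kappa$ proves both estimates.

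Finally, let $u=N^{-1/2}\sum_{\|n\|\le\Lambda}e_n$. Group the frequencies into lines parallel to the $j$-th axis. There are at most $(2\Lambda+1)^{d-1}$ such lines, and on each of them $(e^{iy_j}-1)u$ telescopes to two terms. As $N\ge(\Lambda/\sqrt d)^d$, we obtain
\[
\|(e^{iy_j}-1)u\|_2^2\le2(2\Lambda+1)^{d-1}/N=O(\Lambda^{-1}),
\]
and \eqref{eq:moment} completes the proof.
\end{proof}

\begin{remark}
Suppose that two compact quantum metric spaces are related by unital positive maps that contract the Lipschitz seminorms, and that both composites move each element, in norm, by at most $\varepsilon$ times its seminorm. Then their quantum Gromov--Hausdorff distance is at most $\varepsilon$ \cite[Proposition 2.2.4]{KK25}. Hence, as in \cite{LvS24}, Proposition \ref{prop:order} also gives convergence in the sense of \cite{Rie04}.
\end{remark}

\end{document}
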